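\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},ref={\roman*}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\geq}{\geqslant}
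\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Quasi-fixed points of multidimensional substitutive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B10, 68R15, 11B85. Secondary: 37B52, 68Q45}
\keywords{multidimensional substitution, morphic word, quasi-fixed point, factor map}

\begin{abstract}
We determine the substitutive points of the $\Z^d$-subshift generated by a rectangular substitution, and of each of its symbolic factors. They are the images of the quasi-fixed points of the substitution, and every lift of a nonperiodic one is quasi-fixed. The dimension is arbitrary, and the substitution need not be primitive, recognisable or of constant size. This extends a theorem of Krawczyk on one-dimensional substitutions of constant length, and proves her conjecture on general substitutions in every dimension. The lifting statement holds even for nongrowing morphisms, whereas the characterisation fails for them in dimension two.
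\end{abstract}

\maketitle

\section*{Introduction}

The subshift $X_\varphi$ generated by a substitution $\varphi$ is usually uncountable, so few of its points can themselves be generated by a substitution. Factor maps between subshifts preserve the property of being generated in this way. It is therefore useful to describe these points in terms of $\varphi$ alone. We do so for rectangular substitutions in any dimension $d\geq1$.

A \emph{morphism} $\varphi$ replaces each letter $a$ of a finite alphabet $\A$ by a nonempty $d$-dimensional rectangular block of letters, in such a way that all iterates $\varphi^n(a)$ are again rectangular blocks (see Section~\ref{sec:blocks}, and compare \cite{Mozes,Maes,CKR}). It is a \emph{substitution} if it is \emph{growing}, meaning that all sides of $\varphi^n(a)$ tend to infinity for every $a$. It has \emph{constant size} $\bk=(k_1,\dots,k_d)$ if every $\varphi(a)$ has sides $k_1,\dots,k_d$. The system $X_\varphi\subset\A^{\Z^d}$ consists of the configurations each of whose finite patterns occurs in some $\varphi^n(a)$. We write $(T^vx)_u=x_{u+v}$ and $\Per(x)=\{v\in\Z^d\mid T^vx=x\}$, and we call $x$ \emph{nonperiodic} if $\Per(x)=\{0\}$.

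A configuration is \emph{substitutive} if it is a coding (a letter-to-letter image) of a fixed point of some substitution $\psi$. It is \emph{$\bk$-automatic} if $\psi$ can be chosen of constant size $\bk$. More generally, it is \emph{morphic} if it is a coding of a fixed point $z$ of a morphism $\psi$ such that all sides of $\psi^n(z_u)$ tend to infinity for $u\in\{-1,0\}^d$. Finally, $x$ is a \emph{quasi-fixed point} of $\varphi$ if
\[x=T^c\varphi^m(x)\qquad\text{for some } m\geq1,\ c\in\Z^d.\]

For $d=1$ the quasi-fixed points were described by Shallit and Wang \cite{SW} and by B\'eal, Perrin and Restivo \cite{BPR}. They were shown to account for all substitutive, respectively automatic, points in two one-dimensional cases.
\begin{itemize}
\item Holton and Zamboni \cite{HZ} treated primitive substitutions, using Durand's theory of return words \cite{Durand}; see \cite[Rem.~3.5]{K}.
\item Krawczyk \cite[Thm.~3.1]{K} treated all substitutions of constant length $k$. She proved that the $k$-automatic points of a symbolic factor of $X_\varphi$ are the images of quasi-fixed points, and that all lifts of nonperiodic ones are quasi-fixed. For primitive $\varphi$ with infinite $X_\varphi$ she identified them with the points lying over the rational $k$-adic integers \cite[Cor.~3.3]{K}.
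\end{itemize}
Krawczyk conjectured that her theorem holds for all one-dimensional substitutions, with substitutive points in place of automatic ones \cite[Conj.~3.4]{K}. In higher dimensions, Cabezas \cite{Cabezas} studied the orbits preserved by a primitive substitution of constant shape, and Walton \cite{Walton} studied recognisability without minimality. We know of no earlier description of the substitutive points for $d\geq2$.

\begin{introtheorem}[Thm.~\ref{thm:main} \& Cor.~\ref{cor:constant}]\label{thm:intro}
Let $\varphi$ be a substitution in dimension $d\geq1$, let $\pi\colon X_\varphi\to Y$ be a factor map onto a subshift, and let $y\in Y$.
\begin{enumerate}
\item\label{A1} The point $y$ is morphic if and only if it is substitutive, if and only if it is the image under $\pi$ of a quasi-fixed point of $\varphi$.
\item\label{A2} If $y$ is morphic and $\pi(x)=y$, then the closure of $\{T^vx\mid v\in\Per(y)\}$ contains a quasi-fixed point. In particular, if $y$ is morphic and nonperiodic, then every point of $\pi^{-1}(y)$ is quasi-fixed.
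\item\label{A3} Suppose that $\varphi$ has constant size $\bk$, and let $\kappa\in\Z_{k_1}\times\dots\times\Z_{k_d}$ be the address of any desubstitution of any lift of $y$. Then $y$ is morphic if and only if it is $\bk$-automatic, if and only if the coset $\kappa+\overline{\Per(y)}$ contains a rational point.
\end{enumerate}
Part \eqref{A2} holds for every morphism $\varphi$, growing or not.
\end{introtheorem}

The case $d=1$ of \eqref{A1} and \eqref{A2} contains Krawczyk's conjecture. Part \eqref{A2} also covers partially periodic points, which have no counterpart in dimension one. Part \eqref{A3} removes primitivity and aperiodicity from the arithmetic criterion. The growth of $\varphi$ cannot be dropped from \eqref{A1} when $d=2$ (Example~\ref{ex:nongrowing}). We do not treat nonrectangular substitutions or subshifts of $\A^{\N^d}$.

Return words and the Critical Factorisation Theorem, on which \cite{HZ} and \cite{K} rely, are one-dimensional tools. There are also two new obstacles for $d\geq2$. A nonperiodic configuration may have all its rows and columns periodic. Moreover, the iterates of $\varphi$ and of the morphism generating $y$ may have very different proportions, so that the two hierarchies have no common scale.

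The core of our proof is the case where the desubstitution of $x$ is not ultimately periodic along any axis. We show that different proportions force a product structure on $y$, which restores a common scale. This is in the spirit of Carton's theorem on synchronous relations \cite{Carton}. The agreement of the two hierarchies then becomes an infinite system of equations in finitely many unknown blocks. We apply Hilbert's basis theorem to it, following the solution of Ehrenfeucht's conjecture \cite{AL,Guba}. The general case is reduced to this one by a first-order construction that eliminates the remaining axes.

\section{Morphisms and substitutive systems}\label{sec:prelim}

This section sets up desubstitution without recognisability, and proves the closure and compactness properties needed later. We put $\N=\{0,1,2,\dots\}$.

\subsection{Blocks and morphisms}\label{sec:blocks}

A \emph{box} is a product of $d$ nonempty intervals of $\Z$, finite or not. A \emph{pattern} is a map from a box to a finite alphabet. It is a \emph{configuration} if the box is $\Z^d$, and a \emph{block} if the box is finite with least corner $0$. Other finite patterns are identified with blocks by translation when their location does not matter. An \emph{$i$-layer} of a pattern is its restriction to a hyperplane $u_i=\mathrm{const}$. We write $x_u$ or $x(u)$ for the letter at $u$. By the Curtis--Hedlund--Lyndon theorem, factor maps between subshifts are sliding block codes.

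Let $h$ map letters to blocks, and let $x$ be a pattern whose box contains $0$. We say that $h(x)$ is \emph{defined} if, for each $i$, letters in a common $i$-layer of $x$ have images with the same $i$th side. Then $h(x)$ is obtained by juxtaposing the blocks $h(x_u)$, with the least corner of $h(x_0)$ at $0$. A \emph{morphism} is a map $\varphi$ from $\A$ to blocks over $\A$ such that $\varphi^{n+1}(a)=\varphi(\varphi^n(a))$ is defined for all $a$ and $n$. A pattern is \emph{admissible} if all its iterates under $\varphi$ are defined. The points of $X_\varphi$ are admissible.

The \emph{graph} of $\varphi$ has vertex set $\A$ and, for each position $c$ of $\varphi(a)$, an edge $c$ from $a$ to $\varphi(a)_c$. Walks of length $n$ from $a$ correspond bijectively to positions of $\varphi^n(a)$. The \emph{$i$-word} of a walk lists the $i$th coordinates of its edges. Two positions of $\varphi^n(a)$ lie in the same $i$-layer exactly when their walks have the same $i$-word.

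\subsection{Towers}

A \emph{tower} of $\varphi$ is a sequence $\bx=(x^n,c_n)_{n\geq0}$, where $x^n\in\A^{\Z^d}$, $c_n$ is a position of $\varphi(x_0^{n+1})$, and
\[x^n=T^{c_n}\varphi(x^{n+1}).\]
Its \emph{base} is $x^0$. Iterating gives $x^0=T^{r_n}\varphi^n(x^n)$, where $r_n$ is the position of $\varphi^n(x^n_0)$ given by the walk $c_{n-1},\dots,c_0$. The box that $\varphi^n(x^n_u)$ occupies in $x^0$ is the \emph{cell} of \emph{level} $n$ and \emph{index} $u$. Its \emph{label} is $x^n_u$. The towers form a compact space in the product topology. The group $\Z^d$ acts on it by homeomorphisms: $T^v$ moves all labelled cells by $-v$.

Every $x\in X_\varphi$ is the base of a tower. Indeed, a large central pattern of $x$ occurs in some $\varphi(\varphi^{n-1}(a))$. Centre $\varphi^{n-1}(a)$ at the letter whose image covers the origin and pass to a limit. This gives $x^1\in X_\varphi$ and $c_0$, and we iterate. We never need the tower to be unique.

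\begin{remark}\label{rem:backward}
If $g$ is a partial self-map of a finite set and $b_k=g(b_{k+1})$ for all $k\geq0$, then all $b_k$ lie on one cycle of $g$, so $(b_k)$ is periodic. In a tower we have $x_0^n=\varphi(x_0^{n+1})_{c_n}$. Hence, if $(c_n)_{n\geq N}$ is periodic, then so is $(x_0^n)_{n\geq N}$.
\end{remark}

\subsection{Frames}

We will need to change the labels of a tower while keeping its cells. Let each of $H_1,\dots,H_d$ be a sequence of partitions of $\Z$ into finite intervals, in which the partition of level $0$ consists of singletons and each partition refines the next. A cell of level $n$ is a product of intervals of level $n$, one from each $H_i$. Cells of different levels are regarded as distinct. The \emph{children} of a cell of level $n\geq1$ are the cells of level $n-1$ inside it. A \emph{labelling} is a map from the cells to a finite set such that the label of a cell of positive level determines the block formed by the labels of its children.

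\begin{definition}
A \emph{ruler} is a single such sequence of partitions that admits a labelling. A \emph{frame} is a tuple of rulers. The $n$th \emph{digit} of a ruler is the number of siblings to the left of the level-$n$ interval containing $0$. A ruler is \emph{rational} if its digits are ultimately periodic. It is \emph{centred} if $-1$ and $0$ lie in different intervals at each level, and the lengths of both intervals tend to infinity.

A frame \emph{carries} a configuration $y$ if, for some labelling, $y_u$ is a function of the label of the level-$0$ cell $\{u\}$. It carries a subset of $\Z^d$ if it carries its indicator function.
\end{definition}

The digits of a centred ruler vanish, so a centred ruler is rational.

\begin{lemma}\label{lem:frames}
The cells of a tower form a labelled frame, whose $i$th ruler has digits $(c_{n,i})_n$. Every labelled frame comes from a tower of some morphism.
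\end{lemma}
\begin{proof}
Given a tower, label an interval of level $n$ on the $i$th axis by the set of labels of the level-$n$ cells projecting onto it. This is a labelling of that axis.

Conversely, take a cell $D$ of a labelled frame. Infinitely many of its ancestors have the same label. Descending from each of them along the route that leads from the first of them to $D$, we find the label of $D$ at arbitrarily high levels. So the map sending each label that occurs to the block of labels of the children has all its iterates defined. It is the required morphism.
\end{proof}

We call a tower \emph{rational} if all its rulers are. The next lemma is a form of the familiar closure of automatic relations under first-order definitions (compare \cite{BHMV,Maes}).

\begin{lemma}\label{lem:closure}
Let $H,H_1,\dots,H_d$ be rulers.
\begin{enumerate}
\item\label{cl1} The configurations carried by $(H_1,\dots,H_d)$ are closed under forming tuples and under sliding block codes, in particular under translations.
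\item If $(H_1,\dots,H_d)$ carries $S$, then $(H_1,\dots,H_d,H)$ carries $S\times\Z$ and, if $d\geq2$, $(H_1,\dots,H_{d-1})$ carries the projection of $S$.
\item The frame $(H,H)$ carries the relations $=$ and $<$.
\item If $H$ is rational, then it carries every singleton.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For tuples, use tuples of labels. For a code of radius $r$, label the cell of level $n$ and index $u$ by the pattern of $x^n$ on $u+[-r,r]^d$.

(ii) Label a product of cells by the pair of their labels. For the projection, label a cell by the set of labels of the cells of the same level that project onto it.

(iii) Label a product of two intervals by their labels and their relative order.

(iv) Let $(x^n,c_n)$ be a tower of a morphism $\varphi$ with ruler $H$. By Remark~\ref{rem:backward}, the sequence $(x_0^n,c_n)$ agrees for large $n$ with a sequence $(b_n,c'_n)_{n\geq0}$ having some period $m$. Then $b_n=\varphi(b_{n+1})_{c'_n}$ for all $n$. So there are cells $D_n$ of level $n$, containing $0$ for large $n$, such that $D_n$ is child number $c'_n$ of $D_{n+1}$. Appending $n\bmod m$ to the label of $D_n$ gives a labelling that singles out the point $D_0$. Now translate using \eqref{cl1}.
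\end{proof}

Consequently, a relation defined by a first-order formula from carried relations is carried. Here each variable is attached to a ruler, only variables attached to the same ruler are compared, and integer constants are used only with rational rulers.

\subsection{Equations between blocks}

For words, the following lemma is Ehrenfeucht's conjecture, proved by Albert and Lawrence \cite{AL} and by Guba \cite{Guba}. Their idea of appealing to Hilbert's basis theorem adapts to blocks.

\begin{lemma}\label{lem:hilbert}
Let $(V_j,V'_j)_{j\in\mathcal J}$ be a family of pairs of blocks over a finite alphabet $\D$. There is a finite set $\mathcal J_0\subset\mathcal J$ with the following property. Let $h$ map $\D$ to blocks, with all $h(V_j)$ and $h(V_j')$ defined. If $h(V_j)=h(V'_j)$ for all $j\in\mathcal J_0$, then the same holds for all $j\in\mathcal J$.
\end{lemma}
\begin{proof}
Identify the letters of the target alphabet with positive integers. A block $B$ over it is then determined by the polynomial $F_B=\sum_uB_uX_1^{u_1}\cdots X_d^{u_d}$. For a block $V$ over $\D$, let $V[i,k]$ be its letter at the position with $i$th coordinate $k$ and all other coordinates $0$. Put
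\[E_V=\sum_u Y_{V_u}\prod_{i=1}^d\ \prod_{0\leq k<u_i}Z_{i,V[i,k]}\ \in\ \Z[Y_b,Z_{i,b}\mid b\in\D,\ 1\leq i\leq d].\]
Substitute $F_{h(b)}$ for $Y_b$, and substitute $X_i$ raised to the $i$th side of $h(b)$ for $Z_{i,b}$. If $h(V)$ is defined, this turns $E_V$ into $F_{h(V)}$. By Hilbert's basis theorem, finitely many of the polynomials $E_{V_j}-E_{V'_j}$ generate the same ideal as all of them. Let $\mathcal J_0$ be the set of their indices.
\end{proof}

\section{Quasi-fixed points of morphisms}\label{sec:quasi}

We now relate quasi-fixed points to rational towers and prove the easier implication of Theorem~\ref{thm:intro}\eqref{A1}. The first lemma lets us dispense with growth, because its exponent $q$ does not depend on the window.

\begin{lemma}\label{lem:uniform}
Let $\varphi$ be a morphism on $\A$, let $q=|\A|!$, and suppose that $\varphi(b)_c=b$. For $r\geq0$, let $G$ be the partial map on patterns $P\in\A^{[-r,r]^d}$ with $P_0=b$ that sends $P$ to the restriction of $T^c\varphi(P)$ to $[-r,r]^d$. Then $G^q(P)=P$ for every $P$ lying on a cycle of $G$.
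\end{lemma}
\begin{proof}
Fix a cycle, of length $N$. For $P$ on it, let $\theta_i^P(k)$ be the index of the $i$-layer of $P$ whose image contains the $k$th $i$-layer of $G(P)$. The map $\theta_i^P$ fixes $0$ and has increments $0$ or $1$. Its fixed points therefore form an interval around $0$, and it moves every other point closer to $0$. Let $F_i$ be the interval of points fixed by $\theta_i^P$ for all $P$ on the cycle, and let $F=\prod_iF_i$. Going back $r$ times around the cycle takes every position into $F$. Hence $P=G^{rN}(P)$ is a restriction of $(T^c\varphi)^{rN}(P|_F)$. In particular, two patterns on the cycle that agree on $F$ are equal.

For $u\in F$ we have $G(P)_u=\varphi(P_u)_e$. Here $e_i=c_i$ if $u_i=0$, $e_i=0$ if $u_i>0$, and $e_i$ is as large as possible if $u_i<0$. So the letter at $u$ evolves along the cycle under a fixed partial self-map of $\A$, and its period divides $q$. Thus $G^q(P)$ and $P$ agree on $F$.
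\end{proof}

\begin{proposition}\label{prop:quasi}
\leavevmode
\begin{enumerate}
\item\label{q1} In a rational tower, the sequence $(x^n)$ is ultimately periodic and $x^0$ is a quasi-fixed point. If all $c_n$ vanish, then $(x^n)$ is periodic.
\item\label{q2} A configuration is morphic if and only if it is carried by a frame of centred rulers. Morphic configurations are closed under translations and under the reflections $u_i\mapsto-u_i$.
\item\label{q3} If $\varphi$ is a substitution and $x\in X_\varphi$ is quasi-fixed, then every image of $x$ under a sliding block code is substitutive.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $(c_n)_{n\geq N}$ be periodic. By Remark~\ref{rem:backward}, $(x_0^n,c_n)_{n\geq N}$ has some period $m$. Fix $n\geq N$. Then $x^{n+km}=T^c\varphi^m(x^{n+(k+1)m})$ for all $k\geq0$, with $c$ independent of $k$. By Remark~\ref{rem:backward} and Lemma~\ref{lem:uniform} for $\varphi^m$, the configurations $x^n$ and $x^{n+qm}$ agree on every window $[-r,r]^d$. So they are equal. In particular $x^N$ is quasi-fixed. Since $\varphi$ sends translates to translates, the same is true of $x^0=T^{r_N}\varphi^N(x^N)$. If all $c_n$ vanish, we can take $N=0$.

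(ii) If $z$ is as in the definition of a morphic configuration, then the constant tower $(z,0)_n$ has centred rulers. The converse follows from Lemma~\ref{lem:frames} and \eqref{q1}. The closure properties follow from Lemma~\ref{lem:closure}\eqref{cl1}, since $k\mapsto-1-k$ takes centred rulers to centred rulers.

(iii) Passing to a power, assume that $x$ is a translate of $\varphi(x)$ and that all sides of all $\varphi(a)$ are at least $2$. The block $\varphi(x_u)$ then occupies a box $\prod_i[\gamma_i(u_i),\gamma_i(u_i+1))$ of $x$, where each $\gamma_i\colon\Z\to\Z$ has increments at least $2$. There is a largest $k$ with $\gamma_i(k)\leq k$. After translating $x$, we may assume that it is $0$ for each $i$. Thus $\gamma_i(0)\leq0$ and $\gamma_i(1)\geq2$. Put $\gamma_i'(0)=0$, and $\gamma_i'(k)=\gamma_i(k)$ for $k\neq0$. The increments of $\gamma_i'$ are still at least $2$.

Fix $r\geq1$. Let $z_u$ record the pattern of $x$ on $u+[-r,r]^d$ and, for each $i$, which of the cases $u_i\leq-2$, $u_i=-1$, $u_i=0$, $u_i\geq1$ holds. Consider the box $B_u=\prod_i[\gamma'_i(u_i),\gamma'_i(u_i+1))$. The letter $z_u$ determines the location of $B_u$ relative to $\varphi(x_u)$, and it determines which cases hold at each point of $B_u$. Moreover, the $r$-neighbourhood of $B_u$ lies in the image of $u+[-r,r]^d$. So the block $z|_{B_u}$ is a function $\psi(z_u)$ of $z_u$. Then $\psi$ is a substitution on the letters of $z$, and $\psi(z)=z$. A given sliding block image of $x$ is a coding of $z$ when $r$ is large.
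\end{proof}

Let $z$ be a fixed point of a morphism $\psi$, and let $\ell_i(m)$ be the $i$th side of $\psi^m(z_0)$. Assume that $\ell_i(m)\to\infty$ for all $i$. By the first part of the proof of Lemma~\ref{lem:frames}, $\ell_i(m)$ is the length of the $m$th iterate of a letter under a nonerasing morphism of words. Such lengths are $\Theta(m^p\lambda^m)$ for some $p\in\N$ and $\lambda\geq1$ \cite{SS,CLR}. We call the axis $i$ \emph{polynomial} if $\lambda=1$, and \emph{exponential} otherwise. After replacing $\psi$ by a power, every exponential axis satisfies
\begin{equation}\label{eq:doubling}
\ell_i(m+1)\geq2\ell_i(m)\qquad\text{for all }m\geq0.
\end{equation}

\begin{lemma}\label{lem:countable}
If all axes are polynomial, then the closure of $\{T^uz\mid u\in\N^d\}$ is countable.
\end{lemma}
\begin{proof}
For a walk $\alpha$ of length $m$ in the graph of $\psi$, corresponding to a position $u$, put $\Theta_\alpha=T^u\psi^m$. It acts on the admissible configurations whose central letter is the initial vertex of $\alpha$, and $\Theta_{\alpha\beta}=\Theta_\beta\Theta_\alpha$. The set in question consists of the points $\Theta_\alpha(z)$, where $\alpha$ starts at $z_0$.

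The number of such walks of length $m$ is polynomially bounded, so no vertex reachable from $z_0$ lies on two different simple cycles. The walks therefore fall into finitely many families
\[\alpha_0\beta_1^{qk_1}\alpha_1\cdots\beta_l^{qk_l}\alpha_l,\qquad(k_1,\dots,k_l)\in\N^l,\]
where the $\beta_j$ are closed walks and $q$ is the factorial of the size of the alphabet. The restriction of $\Theta_\alpha(x)$ to $[-r,r]^d$ depends only on that of $x$. By Lemma~\ref{lem:uniform}, the map that $\Theta_{\beta_j}^{qk}$ induces on these restrictions does not depend on $k$ once $k$ is large in terms of $r$. So for each family the map $(k_1,\dots,k_l)\mapsto\Theta_\alpha(z)$ extends continuously to $(\N\cup\{\infty\})^l$. This space is compact and countable, and hence so is its image.
\end{proof}

\section{Morphic configurations in substitutive systems}\label{sec:main}

We state the main result in terms of towers, discuss its hypotheses and the case of constant size, and then prove it.

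\begin{theorem}\label{thm:main}
Let $\varphi$ be a morphism in dimension $d\geq1$, let $\pi\colon X_\varphi\to Y$ be a factor map onto a subshift, and let $y\in Y$.
\begin{enumerate}
\item\label{m1} Suppose that $y$ is morphic, and let $\bx$ be a tower with base $x\in\pi^{-1}(y)$. Then the closure of $\{T^v\bx\mid v\in\Per(y)\}$ contains a rational tower. In particular, the closure of $\{T^vx\mid v\in\Per(y)\}$ contains a quasi-fixed point of $\varphi$.
\item\label{m2} If $\varphi$ is a substitution, then $y$ is morphic if and only if it is substitutive, if and only if it is the image of a quasi-fixed point of $\varphi$.
\end{enumerate}
\end{theorem}

\begin{example}
A morphic point with infinite orbit can have lifts that are not quasi-fixed. Let $\varphi$ be the product of two Thue--Morse substitutions. The points of $X_\varphi$ are the configurations $x_u=(f_{u_1},g_{u_2})$ with $f$ and $g$ in the Thue--Morse system. Let $\pi(x)_u=f_{u_1}$. Every fibre of $\pi$ is uncountable, while $\varphi$ has only countably many quasi-fixed points.
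\end{example}

\begin{example}\label{ex:nongrowing}
Part \eqref{m2} fails for nongrowing morphisms in dimension two. Let
\[\varphi(a)=\begin{bmatrix}a&1\\a&0\end{bmatrix},\qquad\varphi(0)=\begin{bmatrix}0\\0\end{bmatrix},\qquad\varphi(1)=\begin{bmatrix}1\\1\end{bmatrix}.\]
A row $aw$ produces the rows $a0w$ and $a1w$. So for each $w\in\{0,1\}^n$ the block $\varphi^{n+k}(a)$ has $2^k$ consecutive rows ending in $w$. Hence for every $f\in\{0,1\}^\Z$ the configuration $x_u=f_{u_1}$ lies in $X_\varphi$. All these points are fixed by $\varphi$, but only countably many of them are morphic.
\end{example}

If $\varphi$ has constant size $\bk$, the \emph{address} of a tower is
\[\kappa(\bx)=\Big(\sum_{n\geq0}c_{n,i}k_i^n\Big)_{1\leq i\leq d}\in\Z_{k_1}\times\dots\times\Z_{k_d},\]
where $\Z_k$ is the ring of $k$-adic integers. We write $\overline{\Per(y)}$ for the closure of $\Per(y)$ in this product.

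\begin{corollary}\label{cor:constant}
Let $\varphi$ be a substitution of constant size $\bk$, let $\pi\colon X_\varphi\to Y$ be a factor map onto a subshift, and let $\bx$ be a tower with base in $\pi^{-1}(y)$. The following are equivalent:
\begin{enumerate}
\item $y$ is morphic;
\item $\kappa(\bx)+\overline{\Per(y)}$ contains a point with rational coordinates;
\item $y$ is $\bk$-automatic.
\end{enumerate}
\end{corollary}
\begin{proof}
The map $\kappa$ is continuous and $\kappa(T^v\bx)=\kappa(\bx)+v$. A $k$-adic integer is rational exactly when its digits are ultimately periodic. So (ii) says that the closure of $\{T^v\bx\mid v\in\Per(y)\}$ contains a rational tower, and (i) implies (ii) by Theorem~\ref{thm:main}.

Let $(x^n,c_n)$ be such a rational tower. Then $\pi(x^0)=y$, and there are finitely many distinct $x^n$ by Proposition~\ref{prop:quasi}\eqref{q1}. As in \cite{K}, consider the kernel $\mathrm K$ of $y$. It consists of the configurations $u\mapsto y((k_i^nu_i+v_i)_i)$ with $n\geq0$ and $0\leq v_i<k_i^n$. If $\pi$ has radius $r$, each of them is the image of $x^n$ under a sliding block code of radius $r+1$. So $\mathrm K$ is finite. The configuration $u\mapsto(w_u)_{w\in\mathrm K}$ is a fixed point of a substitution of size $\bk$, and $y$ is a coding of it. This gives (iii), which clearly implies (i).
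\end{proof}

The main step towards Theorem~\ref{thm:main} is the following special case.

\begin{proposition}\label{prop:key}
If a morphic configuration is carried by a frame with no rational ruler, then it has a nonzero period.
\end{proposition}

We prove this by contradiction. \emph{Throughout Sections~\ref{sec:normal}--\ref{sec:splice}, $(x^n,c_n)$ is a tower of a morphism $\varphi$ with no rational ruler, $\tau$ is a coding, and $y=\tau(x^0)$ is morphic and nonperiodic.} Put $a_n=x_0^n$ and $\xi=(a_n,c_n)_{n\geq0}$. The sequence $\xi$ is not ultimately periodic, and this is what we will contradict.

\subsection{Occurrences of large cells}\label{sec:normal}

\begin{lemma}\label{lem:normal}
The cells containing $0$ exhaust $\Z^d$. After replacing $\varphi$ by a power and keeping only the corresponding levels, there is a letter $a$ such that $a_n=a$ for infinitely many $n$, and such that $\varphi(a)$ contains $a$ at two positions that differ in every coordinate.
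\end{lemma}
\begin{proof}
Suppose that the intervals of some ruler that contain $0$ are bounded on one side. From some level on they are then all first children, or all last children. By Remark~\ref{rem:backward}, their labels in a labelling of that ruler are ultimately periodic. So are the digits, which is impossible.

Let $a$ be any letter such that $a_n=a$ at infinitely many levels $n_1<n_2<\cdots$, and fix $i$. Descending from level $n_k$ to level $n_1$ gives a closed walk at $a$. Let $w_k$ be its $i$-word. Suppose that any two closed walks at $a$ of equal length have the same $i$-word. Then $w_kw_2=w_2w_k$, so every $w_k$ has period $n_2-n_1$, and the $i$th ruler is rational. Hence there are two closed walks at $a$ of equal length with different $i$-words.

Concatenating these pairs for $i=1,\dots,d$, we get two closed walks of a common length $q_a$ whose $i$-words differ for every $i$. Repeating them gives the same for each multiple of $q_a$. Take the power of $\varphi$ whose exponent is the product of all the $q_a$, and choose a letter $a$ that recurs on the remaining levels.
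\end{proof}

We make this replacement. The new $\xi$ is not ultimately periodic, since each of its steps determines the corresponding steps of the old one. By exhaustion every label is reachable from $a$ in the graph of $\varphi$, and we discard the letters that are not. Since $a$ occurs in $\varphi(a)$, there is $K_0$ such that every letter occurs in $\varphi^{K_0}(a)$, and such that $a$ occurs in $\varphi^{K_0}(b)$ whenever $a$ is reachable from $b$. The latter applies to $b=a_n$ for all large $n$.

Put $U_n=\tau\varphi^n(a)$, and let $s_i(n)$ be its $i$th side. Every finite pattern of $y$ occurs in $U_n$ for all large $n$. If $M$ is the largest side of the blocks $\varphi(b)$, then
\begin{equation}\label{eq:sides}
2s_i(n)\leq s_i(n+1)\leq Ms_i(n),
\end{equation}
and each $\varphi^n(b)$ has $i$th side at most $s_i(n+K_0)$. Call a family of boxes \emph{separated} if their projections to each axis are pairwise disjoint. For $k\leq n$, the block $\varphi^n(a)$ contains $2^k$ separated copies of $\varphi^{n-k}(a)$, each the image of a letter of $\varphi^k(a)$. At most $2d$ boxes of a separated family are first or last in some direction. We call the others \emph{inner}. Fix $k_0$ with $2^{k_0}>2d$.

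For primitive substitutions, statements like the next one go back to Moss\'e \cite{Mosse} and Solomyak \cite{Solomyak}.

\begin{lemma}\label{lem:sparse}
For each $\Lambda$, the number of occurrences of $U_n$ in a block with sides at most $\Lambda s_i(n)$ is bounded independently of $n$ and of the block.
\end{lemma}
\begin{proof}
Say that $v$ is a period of a block $B$ if $B_u=B_{u+v}$ whenever both are defined. We claim that there is $j_0$ such that, for all $n$, the block $U_{n+j_0}$ has no nonzero period $v$ with $|v_i|<s_i(n)$ for all $i$. Two occurrences of a block differ by a period of it. So the claim shows that a box with sides $s_i(n)$ contains the least corner of at most one occurrence of $U_{n+j_0}$, and the lemma follows from \eqref{eq:sides}.

Let $W_j$ be the smallest subblock of $\varphi^j(a)$ containing all occurrences of $a$. For $\epsilon\in\{\pm1\}^d$, form a block $W_j^\epsilon$ over $\D=\A\times\{-1,0,1\}^d$ by attaching a mark $\eta$ to each letter of $W_j$ as follows. If $\epsilon_i=1$, put $\eta_i=1$ in the last $i$-layer. If $\epsilon_i=-1$, put $\eta_i=-1$ in the first $i$-layer. Put $\eta_i=0$ elsewhere. Apply Lemma~\ref{lem:hilbert} to the family $(W_j^\epsilon,W_j^{-\epsilon})_j$ for each $\epsilon$, and let $j_0$ bound all the resulting indices.

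Let $v$ be a period of $U_{n+j_0}$ with $|v_i|<s_i(n)$, and choose $\epsilon$ with $\epsilon_iv_i\geq0$. Obtain $h(b,\eta)$ from $\tau\varphi^n(b)$ by deleting the last $|v_i|$ of its $i$-layers if $\eta_i=1$, and the first $|v_i|$ if $\eta_i=-1$. The extreme layers of $W_j$ contain $a$, so their images have thickness $s_i(n)$. Thus $h(b,\eta)$ is nonempty for every marked letter that occurs; we define it arbitrarily for the others. Now $h(W_j^\epsilon)=h(W_j^{-\epsilon})$ says exactly that $v$ is a period of $\tau\varphi^n(W_j)$. This holds for $j\leq j_0$, since then $W_j$ occurs in $\varphi^{j_0}(a)$. So it holds for all $j$. But $W_{j+k_0}$ contains an inner copy of $\varphi^j(a)$. Hence $v$ is a period of every $U_{n+j}$, and therefore of $y$. Thus $v=0$.
\end{proof}

\subsection{A common scale for the two hierarchies}\label{sec:scale}

In this subsection we assume that there are an infinite set $\cN\subset\N$ and an index $e$ with positive coordinates such that
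\begin{equation}\label{eq:star}
x^n_e=a\qquad\text{for all }n\in\cN.
\end{equation}
For $n\in\cN$, the level-$n$ cells with indices in $\prod_i[0,e_i]$ then cover $\prod_i[0,s_i(n)]$, and $U_n$ occurs in $y|_{\N^d}$. Limits in $n$ are taken along $\cN$.

Write $y$ as a coding of a fixed point $z$ of a morphism $\psi$, as in the definition of a morphic configuration, and assume \eqref{eq:doubling} for the exponential axes. By the \emph{rulers of $z$} we mean those of the constant tower $(z,0)_n$. Let $m_i(n)$ be the largest $m$ with $\ell_i(m)\leq s_i(n)$. Then $\ell_i(m_i(n))=\Theta(s_i(n))$.

For a set $J$ of axes put $Q_m^J=\prod_{j\in J}[0,\ell_j(m))$. The \emph{height} of $t\in\N^J$ is the least $m$ with $t\in Q_m^J$. Let $I$ be the complement of $J$. Call $t,t'\in\N^J$ \emph{equivalent} if $y(u,t)=y(u,t')$ for all $u\in\N^I$, and say that $J$ \emph{splits off} if there are finitely many equivalence classes. The empty set splits off. If $J$ splits off, with representatives $t_1,\dots,t_\nu$, then so does $I$, because $(y(u,t_l))_l$ determines the class of $u$. If two disjoint sets split off, then so does their union, because the classes of $t$ and $t'$ determine that of $(t,t')$.

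\begin{lemma}\label{lem:split}
Let $I$ and $J$ be complementary nonempty sets of axes. Suppose that all axes in $J$ are exponential, and that $m_i(n)-m_j(n)\to\infty$ for all $i\in I$ and $j\in J$. Then $J$ splits off.
\end{lemma}
\begin{proof}
Call $t\in\N^J$ \emph{new} if it is not equivalent to a point of smaller height. Every class contains a new point, so it suffices to show that the set $S$ of heights of new points is finite.

We first show that $S$ is ultimately periodic. A point $t'$ has smaller height than $t$ exactly when, at some level of the $J$-rulers of $z$, the cell of $t'$ has index $0$ and the cell of $t$ does not. This relation is carried by two copies of these rulers. To see this, append to the labels the signs of the indices, and a bit recording whether the event has occurred at the current level or above. By Lemma~\ref{lem:closure}, the set of new points is therefore carried by the $J$-rulers of $z$. Let $(w^m,0)_m$ be a corresponding tower, with morphism $\chi$. The set of letters of $w^0$ at points of height $m+1$ is $\chi^m(A_m)$, where $\chi$ acts on sets of letters and $A_m$ is the set of letters at nonzero positions of $\chi(w_0^{m+1})$. The sequence $(A_m)$ is periodic, and the powers of a self-map of a finite set are ultimately periodic. So $S$ is ultimately periodic.

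Next choose $L$ such that every letter $z(u,0)$ with $u\in\N^I$ already appears for some $u\in Q_L^I$. The restriction of $z$ to $\N^I\times Q^J_k$ consists of the images of these letters under $\psi^k$. Therefore
\begin{equation}\label{eq:test}
t,t'\in Q_k^J\text{ are equivalent as soon as }y(u,t)=y(u,t')\text{ for all }u\in Q^I_{k+L}.
\end{equation}

Fix $n\in\cN$ and put $m=\min_{i\in I}m_i(n)$. By \eqref{eq:doubling} there is $m'=\max_{j\in J}m_j(n)+O(1)$ such that the level-$n$ cells of our tower of $\varphi$ have $j$th side at most $\ell_j(m')$ for all $j\in J$. The projections of these cells cut $\N^J$ into pieces $P_g$, indexed by $g\in\N^J$. Colour $P_g$ by the set $\{j\mid g_j=0\}$ together with the letters $x^n(f,g)$ for $f\in\prod_{i\in I}[0,e_i]$. The number of colours is at most a constant $N_0$. By \eqref{eq:star}, the colour of $P_g$ determines the block $y|_{Q_m^I\times P_g}$.

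Let $t$ be new, of height $k$ with $m'+1<k\leq m-L$. Let $k'\leq k$ be the least height attained on the pieces having the same colour as the piece of $t$. By \eqref{eq:doubling}, a piece attaining it lies in $Q^J_{\max(k',m')+1}$. That piece contains a point $t'$ with $y(u,t')=y(u,t)$ for all $u\in Q_m^I$. Since $t$ is new, \eqref{eq:test} shows that $t'$ has height at least $k$. Hence $k\in\{k',k'+1\}$. As $k'$ depends only on the colour, $S$ has at most $2N_0$ elements in the interval $(m'+1,m-L]$. The length of this interval tends to infinity with $n$. An ultimately periodic set with this property is finite.
\end{proof}

\begin{lemma}\label{lem:exp}
All axes are exponential.
\end{lemma}
\begin{proof}
Suppose that the set $I$ of polynomial axes is nonempty, and let $J$ be its complement. By \eqref{eq:sides}, $m_i(n)$ grows exponentially for $i\in I$, whereas $m_j(n)=O(n)$ for $j\in J$. So $J$ splits off, by Lemma~\ref{lem:split} or because it is empty. Let $t_1,\dots,t_\nu$ represent the classes. Each slice $y(\cdot,t_l)$ is carried by the $I$-rulers of $z$. By Proposition~\ref{prop:quasi}\eqref{q1} and Lemma~\ref{lem:countable}, the closure $\Omega$ of
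\[\{T^uy(\cdot,t_l)\mid u\in\N^I,\ 1\leq l\leq\nu\}\]
is countable.

Let $\Sigma=\{y(\cdot,t)\mid t\in\Z^J\}$, a set of configurations on $\Z^I$. Every finite pattern of $y$ occurs in $y|_{\N^d}$. Hence $|\Sigma|\leq\nu$, and $T^v\Sigma\subset\Omega$ for all $v\in\Z^I$. The nonempty subsets of $\Omega$ with at most $\nu$ elements form a countable compact space in the Hausdorff metric. By Baire's theorem, the closure of the orbit $\{T^v\Sigma\mid v\in\Z^I\}$ has an isolated point. That point belongs to the orbit, so $\Sigma$ is isolated in its orbit.

Whenever $a_n=a$, the level-$n$ cell containing $0$ is an occurrence of $U_n$. Also, $y$ contains three separated occurrences of $U_n$. So there are $v^k\in\Z^d$ with nonzero $I$-components $v_I^k$ such that $T^{v^k}y\to y$. The set of slices of $T^{v^k}y$ is $T^{v_I^k}\Sigma$. It has $|\Sigma|$ elements and contains points converging to each element of $\Sigma$, so it converges to $\Sigma$. Hence $T^{v_I^k}$ permutes $\Sigma$ for large $k$. Then $(\nu!\,v_I^k,0)$ is a nonzero period of $y$, a contradiction.
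\end{proof}

\begin{lemma}\label{lem:scale}
After passing to an infinite subset of $\cN$, there are a pattern $\hat z$ on $\N^d$ over a finite alphabet $\hat\A$, and maps $\Psi_n$ from $\hat\A$ to blocks, such that:
\begin{enumerate}
\item $y|_{\N^d}=\Psi_n(\hat z)$ for all $n\in\cN$;
\item for each $b\in\hat\A$ and each $i$, the $i$th side of $\Psi_n(b)$ divided by $s_i(n)$ has a finite limit;
\item if $\omega_i(k)$ denotes this limit for the letters of the $k$th $i$-layer of $\hat z$, then $\sum_k\omega_i(k)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that each difference $m_i(n)-m_j(n)$ is constant or tends to $\pm\infty$. Group together the axes with constant differences, and list the groups $I_1,\dots,I_p$ in decreasing order of $m_i(n)$. By Lemmas~\ref{lem:split} and~\ref{lem:exp}, each set $I_{l+1}\cup\dots\cup I_p$ splits off. Taking complements and disjoint unions, we see that the complement of each $I_l$ splits off. For $u\in\Z^{I_l}$, let $f_l(u)$ be the tuple of letters $y(u,t)$, where $t$ runs over representatives for that complement. If $u\in\N^{I_l}$, then $f_l(u)$ determines the class of $u$. Hence there is a function $F$ with
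\[y(u)=F\big(f_1(u_{I_1}),\dots,f_p(u_{I_p})\big)\qquad\text{for }u\in\N^d.\]

By Lemma~\ref{lem:closure}, $f_l$ is carried by the $I_l$-rulers of $z$. Thus $f_l=\rho_l\psi_l^m(z_l^m)$ for all $m$, where $\rho_l$ is a coding and $(z_l^m,0)_m$ is a tower of a morphism $\psi_l$ with these rulers. The sequence $(z_l^m)_m$ is periodic by Proposition~\ref{prop:quasi}\eqref{q1}. Put $\mu_l(n)=\min_{i\in I_l}m_i(n)$. We may assume that $z_l^{\mu_l(n)}=\hat z_l$ does not depend on $n$. Let $\hat z(u)=(\hat z_l(u_{I_l}))_l$ for $u\in\N^d$, and let $\hat\A$ be the set of its letters. Define $\Psi_n(b_1,\dots,b_p)$ by applying $F$ to the product of the blocks $\rho_l\psi_l^{\mu_l(n)}(b_l)$. This gives (i).

For $i\in I_l$, the images of the first $\ell_i(k)$ of the $i$-layers of $\hat z$ have total thickness $\ell_i(\mu_l(n)+k)$. For fixed $k$ this is $O(s_i(n))$, so (ii) holds along a subsequence. It is also at least $2^k\ell_i(\mu_l(n))$, and $\ell_i(\mu_l(n))=\Theta(s_i(n))$. This gives (iii).
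\end{proof}

\subsection{Splicing paths}\label{sec:splice}

We no longer assume \eqref{eq:star}. A \emph{path} is a sequence $(b_n,c'_n)_{n\geq0}$ with $b_n=\varphi(b_{n+1})_{c'_n}$. It places the blocks $\varphi^n(b_n)$ on nested boxes around the origin, and the union of these blocks is the \emph{pattern} of the path. The letter $b_N$ and the $N$th box determine the first $N$ terms of the path. For example, $\xi$ is a path with pattern $x^0$.

Choose an infinite set $\cN$ of levels with $a_n=a$ along which the shifted paths $(a_{n+j},c_{n+j})_{j\geq0}$ converge to a path $\xi^*=(a_j^*,c_j^*)_{j\geq0}$. Let $x^*$ be its pattern and $D_j$ its $j$th box. For each $j$, we have $x^n=x^*$ on $D_j$ for all large $n\in\cN$. For $n\in\cN$, let $\xi^{(n)}$ be the path consisting of the first $n$ terms of $\xi$ followed by $\xi^*$. The coding of its pattern is
\[y^{(n)}=T^{r_n}\tau\varphi^n(x^*).\]
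We will show that $y^{(n)}$ agrees with $y$ on a large box at every scale.

Put $K=K_0+2k_0$, and let $j\geq K$. The letter $a$ is reachable from $a_j^*$, so $x^*|_{D_j}=\varphi^j(a_j^*)$ contains $2^{k_0}$ separated copies of $\varphi^{j-K_0-k_0}(a)$. At most $d$ of them meet a coordinate hyperplane. Choose one that does not, and call its box $E'_j$. Among the $2^{k_0}$ separated copies of $\varphi^{j-K}(a)$ inside it, choose an inner one, and call its box $E_j$. Thus $E_j$ is the image of a letter of $\varphi^K(a_j^*)$, the box $E_j'$ lies in an open orthant, and in each direction $E'_j$ contains occurrences of $a$ on both sides of $E_j$.

\begin{lemma}\label{lem:splice}
After passing to an infinite subset of $\cN$, the following holds for all $n\in\cN$ and all $j\geq K$: the patterns $y^{(n)}$ and $y$ agree on the box occupied in $y^{(n)}$ by the image of $x^*|_{E_j}$.
\end{lemma}
\begin{proof}
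We treat the $2^d$ orthants one after another. Fix one, and let $\mathcal J$ be the set of those $j$ for which it contains $E'_j$. We may assume that $\mathcal J$ is nonempty. Reflecting all the data, and using Proposition~\ref{prop:quasi}\eqref{q2}, we may also assume that the orthant is the positive one. Then \eqref{eq:star} holds once finitely many $n$ are discarded, so Lemma~\ref{lem:scale} applies.

\emph{Step 1: points at which the two decompositions of $y$ have boundedly many offsets.} Call the image under $\Psi_n$ of the $k$th $i$-layer of $\hat z$ an \emph{$i$-slab}, and call it \emph{thick} if $\omega_i(k)>0$. There is $\delta>0$ such that, for large $n$, all thick $i$-slabs have thickness at least $\delta s_i(n)$. Choose $K_1$ with $2^{K_1}>2d(2+1/\delta)$, and assume from now on that $n\geq K_1$. Consider the occurrences of $U_{n-K_1}$ in $U_n$ and in the blocks $\Psi_n(b)$, $b\in\hat\A$. By Lemma~\ref{lem:sparse}, all coordinates of their least corners can be listed as
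\[o_n(1),\dots,o_n(N_1),\]
with repetitions allowed and with $N_1$ independent of $n$.

Let $e$ have positive coordinates and satisfy $x_e^*=a$. For large $n\in\cN$, the cell $B$ of level $n$ and index $e$ has label $a$. By Lemma~\ref{lem:scale}(iii), it is covered by the first $L_e$ slabs in each direction, with $L_e$ independent of $n$. Those of the first $L_e$ of the $i$-slabs that are not thick have total thickness $o(s_i(n))$. The cell $B$ contains $2^{K_1}$ separated cells of level $n-K_1$ with label $a$. For large $n$, each of them therefore meets a thick slab in every direction. Since $B$ meets at most $2+1/\delta$ thick $i$-slabs, at most $2(2+1/\delta)$ of these cells cross a face of a thick $i$-slab. By the choice of $K_1$, one of them lies inside a single block $\Psi_n(\hat z_g)$, where $g\in[0,L_e)^d$. Let $\beta^n(e)$ be its least corner. The coordinates of $\beta^n(e)$ relative to $B$, and those relative to this block, are all among the numbers $o_n(l)$.

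\emph{Step 2: a system of equations.} Let $\D=(\A\sqcup\hat\A)\times\{-1,0,1,\dots,N_1\}^d$. To define $h_n(b,\eta)$, start with $\tau\varphi^n(b)$ if $b\in\A$, and with $\Psi_n(b)$ if $b\in\hat\A$. Then, for each $i$:
\begin{itemize}
\item if $\eta_i=-1$, delete the first $r_{n,i}$ of the $i$-layers;
\item if $\eta_i\geq1$, delete the $i$-layers with coordinate greater than $o_n(\eta_i)$, if there are any.
\end{itemize}
If nothing remains, define $h_n(b,\eta)$ arbitrarily. Such letters will not be used.

For $j\in\mathcal J$ and each $i$, fix a position $e^{j,i}\in E'_j$ of the letter $a$ whose $i$th coordinate exceeds all $i$th coordinates in $E_j$. For $n\in\cN$ large in terms of $j$, Step~1 gives two descriptions of the restriction of $y$ to the box
\[\prod_{i=1}^d\big[0,\beta^n(e^{j,i})_i\big].\]
First, it equals $h_n(V)$, where $V$ is the restriction of $x^*$ to $\prod_i[0,e_i^{j,i}]\subset D_j$, marked with $\eta_i=-1$ on its first $i$-layer and with a suitable constant $\eta_i\geq1$ on its last one. Second, it equals $h_n(V')$, where $V'$ is the restriction of $\hat z$ to a box with least corner $0$, marked with a suitable constant $\eta_i\geq1$ on its last $i$-layer. All other marks are $0$. The sides of $V'$ are bounded in terms of $j$, so for fixed $j$ there are finitely many possible pairs $(V,V')$. By a diagonal argument, we can pass to an infinite subset of $\cN$ and find pairs $(V_j,V'_j)$ of this form such that, for each $j\in\mathcal J$,
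\begin{equation}\label{eq:system}
h_n(V_j)=h_n(V'_j)
\end{equation}
for all but finitely many $n\in\cN$.

\emph{Step 3: uniformity in $j$.} Both sides of \eqref{eq:system} are defined for all $n\in\cN$ and $j\in\mathcal J$. Indeed, $\eta_i$ is constant on each $i$-layer, and the first $i$-layer of $V_j$ contains $x_0^*=a$, so its image under $\tau\varphi^n$ has thickness $s_i(n)>r_{n,i}$. By Lemma~\ref{lem:hilbert}, after discarding finitely many $n$, equation \eqref{eq:system} holds for all $n\in\cN$ and all $j\in\mathcal J$.

For any $n$ and $j$, the block $h_n(V'_j)$ is the restriction of $y$ to a box with least corner $0$. Likewise $h_n(V_j)$ is the restriction of $y^{(n)}$ to a box with least corner $0$. The latter box contains the image of $E_j$, because the letters in $E_j$ have mark $0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\cN$ be as in Lemma~\ref{lem:splice}. Let $n\in\cN$ and $N\geq n+K$, and let $b=a^*_{N-n}$ be the letter of $\xi^{(n)}$ at level $N$. The $N$th box of $\xi^{(n)}$ contains $0$ and has sides at most $s_i(N+K_0)$. By Lemma~\ref{lem:splice} with $j=N-n$, some letter $a$ of $\varphi^K(b)$ gives a subbox of it that is an occurrence of $U_{N-K}$ in $y$.

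The letter $b$, the position of this $a$ in $\varphi^K(b)$, and the location of this occurrence in $y$ together determine the $N$th box. They therefore determine the first $N$ terms of $\xi^{(n)}$. By Lemma~\ref{lem:sparse}, the number of possibilities for these data is bounded independently of $N$. Any finite set of distinct paths $\xi^{(n)}$ is distinguished by the first $N$ terms for large $N$. So the set $\{\xi^{(n)}\mid n\in\cN\}$ is finite.

Since $\xi^{(n)}\to\xi$, it follows that $\xi^{(n)}=\xi$ for all large $n\in\cN$. Hence two different shifts of $\xi$ are equal to $\xi^*$. So $\xi$ is ultimately periodic, which is the desired contradiction.
\end{proof}

\subsection{Eliminating the rational axes}

We now drop the standing assumptions of the last three subsections.

\begin{proposition}\label{prop:period}
Let $y$ be a morphic configuration carried by a frame $(H_1,\dots,H_d)$. Suppose that the set $I$ of axes whose rulers are not rational is nonempty. Then $y$ has a nonzero period whose coordinates outside $I$ vanish.
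\end{proposition}
\begin{proof}
Let $J$ be the complement of $I$. By Proposition~\ref{prop:key} we may assume that $J$ is nonempty. Order $\Z$ as $0,1,2,\dots$ followed by $-1,-2,\dots$, and order $\Z^J$ lexicographically. This is a well-order, definable from $<$ and the constant $0$. Together with an order on the alphabet, it induces a lexicographic total order on configurations on $\Z^J$. For $u,u'\in\Z^I$, write $u\preceq u'$ if $y(u,\cdot)\leq y(u',\cdot)$ in this order. For $N\in\N$ define a configuration on $\Z^I\times\Z^I$ by
\[R_N(u,u')=\big([u=u'],\ [u\preceq u'],\ (y(u,t))_{t\in[-N,N]^J}\big),\]
where the brackets around a statement denote its truth value.

This is a first-order definition from $y$ that uses constants only on the axes in $J$. By Lemma~\ref{lem:closure}, $R_N$ is carried by two copies of $(H_i)_{i\in I}$. The same argument with a centred frame carrying $y$ shows that $R_N$ is morphic. So $R_N$ has a nonzero period by Proposition~\ref{prop:key}. Its first component forces every period to have the form $(p,p)$. Thus
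\[\Gamma_N=\{p\in\Z^I\mid(p,p)\in\Per(R_N)\}\]
is a decreasing sequence of nonzero subgroups of $\Z^I$. Their ranks are eventually constant, so some nonzero $p\in\Gamma_0$ has a nonzero multiple in every $\Gamma_N$.

Fix $u\in\Z^I$. Translation by $p$ preserves the total preorder $\preceq$, so the sequence $(y(u+kp,\cdot))_{k\in\Z}$ is monotone. Suppose that it is not constant, and let $t$ be the least element of $\Z^J$ for which $k\mapsto y(u+kp,t)$ is not constant. By the choice of $t$, this sequence of letters is monotone. It is also periodic, because $p$ has a nonzero multiple in each $\Gamma_N$. So it is constant, a contradiction. Hence $(p,0)\in\Per(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $Z$ be the closure of $\{T^v\bx\mid v\in\Per(y)\}$. Every tower in $Z$ has its base in $\pi^{-1}(y)$, so its frame carries $y$ by Lemma~\ref{lem:closure}\eqref{cl1}. Choose $\bx'\in Z$ with as many rational rulers as possible, and suppose that it is not rational. By Proposition~\ref{prop:period}, $y$ has a nonzero period $p$ that vanishes on all rational axes of $\bx'$. Choose $i$ with $p_i\neq0$.

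For each $n$, choose an integer $k_n$ such that $k_np_i\in[\gamma,\gamma+|p_i|)$, where $\gamma$ is the left end of some level-$n$ interval of the $i$th ruler of $\bx'$. In the tower $T^{k_np}\bx'$ we then have $r_{m,i}<|p_i|$ for all $m\leq n$. Let $\bx''\in Z$ be a limit point of these towers. In $\bx''$ the sequence $(r_{m,i})_m$ is bounded. Since $r_{m+1,i}\geq r_{m,i}+c_{m,i}$, the digits of its $i$th ruler eventually vanish. The digits on the rational axes of $\bx'$ are unchanged by the translations, and hence also in the limit. So $\bx''$ has more rational rulers than $\bx'$, a contradiction. Therefore $\bx'$ is rational, and its base is quasi-fixed by Proposition~\ref{prop:quasi}\eqref{q1}.

(ii) If $y$ is morphic, then by (i) it is the image of a quasi-fixed point. Such an image is substitutive by Proposition~\ref{prop:quasi}\eqref{q3}, and every substitutive configuration is morphic.
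\end{proof}

\end{document}
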